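\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\vep}{\varepsilon}
\renewcommand{\Re}{\mathrm{Re}\,}
\newcommand{\bU}{\overline{U}}
\newcommand{\bu}{\overline{u}}
\newcommand{\brho}{\overline{\rho}}
\newcommand{\bthe}{\overline{\theta}}
\newcommand{\bmu}{\overline{\mu}}
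\newcommand{\balp}{\overline{\alpha}}
\newcommand{\bp}{\overline{p}}
\newcommand{\be}{\overline{e}}
\newcommand{\bk}{\overline{k}}
\newcommand{\bh}{\overline{h}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\hr}{\hat{r}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hv}{\hat{v}}
\newcommand{\hz}{\hat{z}}

\begin{document}

\title[A short proof of global decay for Korteweg fluids]{A short proof of global existence and decay for one-dimensional heat conducting fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Plaza and Valdovinos showed that small perturbations of a constant state of the one-dimensional Navier-Stokes-Fourier-Korteweg system exist for all time, obey a uniform energy bound and decay like $t^{-1/4}$. This paper derives their whole theorem from one application of the contraction principle. In terms of the conserved quantities and the density gradient, the equations are a quadratic perturbation, in divergence form, of a linear system that satisfies the same Fourier bound as the heat equation. The fixed point is sought in a norm that weighs energy and decay by two separate sizes of the data, so that both estimates come with the solution. The argument needs no local existence theory, entropy or nonlinear a priori estimate, and it quotes only textbook inequalities in Sobolev spaces. It also requires one derivative less, and no concavity of the capillarity coefficient.
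\end{abstract}

\keywords{Navier-Stokes-Fourier-Korteweg system, global existence, decay rates, contraction principle.}

\subjclass[2020]{35Q35, 35B35, 35B40, 35A01}

\maketitle

\section{Introduction}

This paper is concerned with nearly constant solutions of the Navier-Stokes-Fourier-Korteweg (NSFK) equations on the real line,
\begin{equation}
\label{NSFK}
\begin{aligned}
\rho_t + (\rho u)_x &= 0,\\
(\rho u)_t + \big(\rho u^{2}+ p \big)_x &= \big( \mu u_{x} + K \big)_x,\\
\big(\rho \vep + \tfrac12\rho u^{2} \big)_t + \big( \rho u \big( \vep + \tfrac12 u^2 \big) + pu \big)_x &= \big( \alpha \theta_{x} + \mu u u_{x} + uK + w \big)_x,
\end{aligned}
\end{equation}
for the density $\rho$, the velocity $u$ and the temperature $\theta$ of a compressible fluid. Capillarity enters through the Korteweg stress and the interstitial work flux,
\begin{equation}
\label{defKw}
K = k \rho \rho_{xx} + \rho k_{x}\rho_{x} - \tfrac12 k_{\rho}\rho \rho_{x}^2 - \tfrac12 k\rho_{x}^2,
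\qquad w = -k \rho \rho_{x} u_{x},
\end{equation}
and through the internal energy $\vep=\vep(\rho,\theta,\rho_x)$. The pressure $p$ and the coefficients $\mu$, $\alpha$ and $k$ of viscosity, heat conduction and capillarity are functions of $(\rho,\theta)$. The model is due to Dunn and Serrin \cite{DS85}.

Strong solutions of non-isothermal Korteweg models were constructed by Hattori and Li \cite{HaLi96}, Haspot \cite{Hasp09}, Kotschote \cite{Kot14} and Giovangigli \emph{et al.} \cite{GLN23} (see also \cite{Gio23}), among others. The decay structure of the linearized equations was analyzed by Kawashima \emph{et al.} \cite{KSX22} (see also \cite{APV25}), and the stability of composite waves by Han and Kim \cite{HK26}. The result that concerns us is the main theorem of Plaza and Valdovinos \cite[Theorem 5.1]{PV23}. It says that a perturbation of a constant state which is small in $(H^{s+1}\times H^s\times H^s)\cap L^1$, $s\geq3$, gives rise to a unique global solution, with two estimates. The energy of order $s$ is bounded by the initial energy \emph{alone}. The norm of order $s-1$ decays like $(1+t)^{-1/4}$, with a constant that involves only the $L^1$ norm and the norm \emph{of order $s-1$} of the data.

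The proof in \cite{PV23}, which is the only one we know of, has several stages. The system is partially symmetrized by means of the entropy. Its linear part is treated with a symbol symmetrizer and a compensating matrix, following Humpherys \cite{Hu05}, and its nonlinear terms are computed one by one. Local existence and the time-uniform nonlinear energy estimate are taken from the work of Hattori and Li \cite{HaLi96}. Finally, a continuation argument combines these ingredients.

Our aim is to prove the same theorem by a single contraction on the whole time axis, without importing any result on the Korteweg system. There are three steps. First, if $\rho_x$ is regarded as a fourth unknown, the passage to conserved quantities is just a diffeomorphism of $\R^4$, and Taylor's formula tells all that is needed about the nonlinear terms. Second, one quadratic form with constant coefficients shows that each Fourier mode of the linearized system decays like $e^{-c\xi^2t}$. Third, let $\cE$ and $\cG$ be the energy norm and the decay norm (see \eqref{defEG}), and let $a$ and $b$ be the two sizes of the data that are supposed to bound them. We show that the problem is contractive in the norm $\max\{\cE/a,\,\cG/b\}$, whatever the ratio of $a$ to $b$. The only delicate term is the undifferentiated quadratic flux, which in one dimension is not controlled in $L^2_{t,x}$ by the energy. It is handled by the elementary inequality
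\[
\|Y\|_{L^4_{t,x}}^2\leq 3^{1/4}\,\cE(Y)\,\cG(Y).
\]
The right hand side is linear in $\cE$, and for this reason the $L^1$ norm of the data stays out of the energy bound although no entropy is used.

Most of the tools are borrowed. The normalized conserved variables are those of \cite{PV23}, where they are adapted from Kawashima and Shizuta \cite{KaSh88}. The density gradient appears as an extra unknown in \cite{BDD06,GLN23}. The Fourier bound of Lemma \ref{lemFourier} is known \cite{KSX22,PV23}; we reprove it with the classical cross term of Matsumura and Nishida \cite{MaNi80} and Kawashima \cite{Ka83}, and we pass to decay rates by the usual frequency splitting \cite{Ka83}. The use of the parabolic smoothing caused by capillarity in a fixed point argument goes back to Danchin and Desjardins \cite{DD01}, and iteration in time-weighted norms is familiar from Kato \cite{Kato84}. The works closest to ours in method are those of Kobayashi and Tsuda \cite{KoTs19}, who also exploit the conservation form, and of Murata and Shibata \cite{MuSh19}. Both obtain existence together with decay for barotropic Korteweg fluids in dimension at least three. What we add is the two-parameter norm, together with the observation that the inequality above closes the argument in that norm for the full system on the line.

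\subsection*{Plan of the paper}
The hypotheses and the function spaces are set up in Section \ref{secprel}. Sections \ref{secsystem}, \ref{seclinear} and \ref{secglobal} carry out the three steps just described, and they end with the main result, Theorem \ref{thmmain}.

\subsection*{On notation}
A real number $s\geq2$ is fixed throughout. A hat denotes the unitary Fourier transform in $x$, and a star denotes complex conjugation. For scalar, vector or matrix valued functions on $\R$, the norm of $H^\ell$ is $\|f\|_\ell=\|(1+\xi^2)^{\ell/2}\hat f\|_{L^2}$. For triples we put
\[
\vertiii{(f_1,f_2,f_3)}_\ell^2:=\|f_1\|_{\ell+1}^2+\|f_2\|_\ell^2+\|f_3\|_\ell^2=\|(f_1,\partial_xf_1,f_2,f_3)\|_\ell^2 .
\]
Overlined quantities are evaluated at the equilibrium. Unless otherwise indicated, positive constants $C$ and $c$ depend only on $s$, the equilibrium and the constitutive functions. They never depend on the parameters $T$, $a$, $b$ introduced below. Equations are understood in the sense of distributions.

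\section{Preliminaries}
\label{secprel}

\subsection{Constitutive assumptions}
Write $U=(\rho,u,\theta)$, and fix a constant state $\bU=(\brho,\bu,\bthe)$ with $\brho,\bthe>0$. We make two assumptions.
\begin{itemize}
\item[(A$_1$)] The coefficients $\mu$, $\alpha$, and the functions $\psi$, $\kappa$ that define the free energy $\psi+\kappa\rho_x^2$, are smooth functions of $(\rho,\theta)$ on a neighborhood of $(\brho,\bthe)$, and
\[
p=\rho^2\psi_\rho,\qquad e=\psi-\theta\psi_\theta,\qquad k=2\rho\kappa,\qquad \vep=e+(\kappa-\theta\kappa_\theta)\rho_x^2 .
\]
\item[(A$_2$)] The numbers $\bp_\rho$, $\be_\theta$, $\bk$, $\bmu$ and $\balp$ are positive.
\end{itemize}
Both are contained in hypotheses (H$_1$)--(H$_3$) of \cite{PV23}. The formulae in (A$_1$) give
\begin{equation}
\label{Maxwell}
p-\rho^2e_\rho=\theta p_\theta .
\end{equation}

\subsection{Function spaces}
We shall use the following standard inequalities.

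\begin{lemma}
\label{lemSob}
$\,$
\begin{itemize}
\item[(a)] If $f\in H^1$, then $\|f\|_{L^\infty}^2\leq\|f\|_0\|f_x\|_0$.
\item[(b)] If $m>1/2$ and $0\leq\ell\leq m$, then $\|fg\|_\ell\leq C_m\|f\|_m\|g\|_\ell$.
\item[(c)] If $F\in C^\infty(\R^n)$ and $\|f\|_s\leq R$, then $\|F(f)-F(0)\|_s\leq C_{F,R}\|f\|_s$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) follows from $|f(x)|^2=\int_{-\infty}^xf\cdot f_x-\int_x^\infty f\cdot f_x$. For (b) with $\ell=m$, and for (c), see \cite[Lemmas A.8 and A.9]{Tao06}. The case $\ell=0$ of (b) is Sobolev's embedding, and the others follow by interpolation.
\end{proof}

For $0<T\leq\infty$, let $X_T$ be the space of all $Y\in C([0,T);H^s)$ for which
\begin{equation}
\label{defEG}
\cE(Y):=\sup_{0\leq t<T}\|Y(t)\|_s+\|Y_x\|_{L^2(0,T;H^s)},\qquad
\cG(Y):=\sup_{0\leq t<T}(1+t)^{1/4}\|Y(t)\|_{s-1}
\end{equation}
are finite. Given two parameters $a,b>0$, we make it a Banach space with the norm
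\[
\|Y\|_{X_T}:=\max\Big\{\frac{\cE(Y)}{a},\ \frac{\cG(Y)}{b}\Big\}.
\]
Source terms will be measured by
\[
[N]_T:=\frac1a\|N\|_{L^2(0,T;H^s)}+\frac1b\sup_{0\leq t<T}\Big((1+t)^{1/2}\|N(t)\|_{L^1}+(1+t)^{1/4}\|N(t)\|_{s-1}\Big).
\]

\begin{lemma}
\label{lemcomp}
Let $F\in C^\infty(\R^n)$, and let $Y,Z\in X_T$ satisfy $\cE(Y),\cE(Z)\leq R$. Then $F(Y)-F(Z)\in X_T$ and
\[
\|F(Y)-F(Z)\|_{X_T}\leq C_{F,R}\|Y-Z\|_{X_T}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lemSob} (b) and (c), multiplication by $DF(f)$ is bounded on $H^\ell$ for $0\leq\ell\leq s$, uniformly for $\|f\|_s\leq R$. Since $F(f)-F(g)=\int_0^1DF(g+\lambda(f-g))(f-g)\,d\lambda$, we get
\begin{equation}
\label{Lip}
\|F(f)-F(g)\|_\ell\leq C_{F,R}\|f-g\|_\ell,\qquad 0\leq\ell\leq s,\quad \|f\|_s,\|g\|_s\leq R.
\end{equation}
This takes care of continuity in time and of the two suprema in \eqref{defEG}. For the remaining term, write
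\[
(F(Y)-F(Z))_x=(DF(Y)-DF(Z))Y_x+DF(Z)(Y-Z)_x .
\]
By \eqref{Lip} for $DF$, its $H^s$ norm is at most $C_{F,R}\big(\|Y-Z\|_s\|Y_x\|_s+\|(Y-Z)_x\|_s\big)$. The $L^2(0,T)$ norm of this expression is at most $C_{F,R}(R+1)\cE(Y-Z)$.
\end{proof}

\section{Perturbation system in conserved variables}
\label{secsystem}

From now on we take $\bu=0$. This is no restriction, because \eqref{NSFK} is invariant under the Galilean change $U\mapsto(\rho,u-\bu,\theta)(x+\bu t,t)$, which also preserves the norms and the regularity class in Theorem \ref{thmmain}. Put $q=\rho_x$ and
\begin{equation}
\label{defV}
V:=(\rho-\brho,\,q,\,u,\,\theta-\bthe),\qquad\text{so that}\quad \|V\|_\ell=\vertiii{U-\bU}_\ell,\quad \|V_x\|_\ell=\vertiii{U_x}_\ell .
\end{equation}
With $\bh:=\be+\brho\,\be_\rho$, the new unknown is
\begin{equation}
\label{defY}
Y=(r,q,v,z)=\Phi(V):=\Big(\rho-\brho,\ \ q,\ \ \frac{\rho u}{\brho},\ \ \frac{\rho\vep+\frac12\rho u^2-\brho\,\be-\bh(\rho-\brho)}{\brho\,\be_\theta}\Big).
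\end{equation}
As $\vep=e+O(q^2)$ is a smooth function of $(\rho,\theta,q)$, the map $\Phi$ is smooth near $0\in\R^4$ and
\begin{equation}
\label{Phiquad}
|\Phi(V)-V|\leq C|V|^2 .
\end{equation}
Only small values of $V$ will matter. We therefore replace $\Phi(V)$ by $V+\chi(V/\delta)(\Phi(V)-V)$, where $\chi\in C_c^\infty(\R^4)$ equals one near the origin, and we fix $\delta$ so small that $|D\Phi-I|\leq C\delta\leq\frac12$. Then $\Phi$ is a diffeomorphism of $\R^4$ which satisfies \eqref{Phiquad} everywhere, agrees with \eqref{defY} near the origin and leaves the first two coordinates unchanged.

\begin{lemma}
\label{lemsystem}
There exist $\delta_0>0$ and $P,Q\in C^\infty(\R^4;\R^{2\times4})$, with $P(0)=Q(0)=0$, such that the following holds. Suppose that $V\in C([0,T);H^s)$ is given by \eqref{defV} and that $Y=\Phi(V)$ satisfies $|Y|\leq\delta_0$. Then $U$ solves \eqref{NSFK}--\eqref{defKw} if and only if
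\begin{equation}
\label{Ysystem}
\begin{aligned}
r_t+\brho\,v_x&=0,\qquad q=r_x,\\
\brho\,v_t+\big(\bp_\rho r+\bp_\theta z-\bmu\,v_x-\bk\,\brho\,q_x\big)_x&=\partial_xN_1,\\
\brho\,\be_\theta z_t+\big(\bthe\,\bp_\theta v-\balp\,z_x\big)_x&=\partial_xN_2,
\end{aligned}
\end{equation}
where $N=(N_1,N_2)$ is equal to
\begin{equation}
\label{defN}
N(Y):=P(Y)Y+Q(Y)Y_x .
\end{equation}
\end{lemma}
\begin{proof}
The mass equation is the first line of \eqref{Ysystem}. The momentum equation, and the energy equation minus $\bh$ times the mass equation, read $\brho\,v_t+\partial_xJ_1=0$ and $\brho\,\be_\theta z_t+\partial_xJ_2=0$, where
\[
\begin{aligned}
J_1&=\rho u^2+p-\bp-\mu u_x-K,\\
J_2&=\big(\rho\vep+\tfrac12\rho u^2+p-\bh\rho\big)u-\alpha\theta_x-\mu uu_x-uK-w .
\end{aligned}
\]
By \eqref{defKw}, $K=k\rho q_x+\rho k_\theta q\theta_x+\frac12(\rho k_\rho-k)q^2$ and $w=-k\rho qu_x$. Thus $J=(J_1,J_2)$ is affine in $V_x$, with coefficients that are smooth in $V$, and it vanishes at $(V,V_x)=0$. In view of \eqref{Maxwell}, its linear part at that point is
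\[
\big(\,\bp_\rho(\rho-\brho)+\bp_\theta(\theta-\bthe)-\bmu\,u_x-\bk\,\brho\,q_x,\ \ \bthe\,\bp_\theta u-\balp\,\theta_x\big).
\]
Substituting $V=\Phi^{-1}(Y)$ gives $J=f(Y)+g(Y)Y_x$, with $f$ and $g$ smooth near the origin and $f(0)=0$. Since $D\Phi(0)=I$, the linear part $Df(0)Y+g(0)Y_x$ consists of the two expressions in parentheses in \eqref{Ysystem}. It remains to take $P(Y)=\int_0^1(Df(0)-Df(\lambda Y))\,d\lambda$ and $Q(Y)=g(0)-g(Y)$ for small $Y$, and to extend them smoothly to $\R^4$.
\end{proof}

\section{Linear decay}
\label{seclinear}

In this section $N$ is a given function, so that \eqref{Ysystem} is linear. Its Fourier transform is, for each $\xi$, an ordinary differential equation in the subspace $\{\hq=i\xi\hr\}$ of $\C^4$.

\subsection{Pointwise estimate in Fourier space}

\begin{lemma}
\label{lemFourier}
If $N=0$, the solutions of this differential equation satisfy
\[
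|\hY(\xi,t)|\leq Ce^{-c\xi^2t}|\hY(\xi,0)|,\qquad \xi\in\R,\quad t\geq0 .
\]
\end{lemma}
\begin{proof}
The equations are
\[
\begin{aligned}
\hr_t&=-i\xi\brho\,\hv, &\qquad \brho\,\hv_t&=-i\xi(\bp_\rho\hr+\bp_\theta\hz)-\xi^2(\bmu\,\hv+\bk\,\brho\,\hq),\\
\hq_t&=\xi^2\brho\,\hv, & \brho\,\be_\theta\hz_t&=-i\xi\bthe\,\bp_\theta\hv-\xi^2\balp\,\hz .
\end{aligned}
\]
From them, and from $\hq^*=-i\xi\hr^*$, we compute
\begin{align}
\frac12\partial_t\Big(\frac{\bp_\rho}{\brho}|\hr|^2+\bk|\hq|^2+\brho|\hv|^2+\frac{\brho\,\be_\theta}{\bthe}|\hz|^2\Big)
&=-\xi^2\Big(\bmu|\hv|^2+\frac{\balp}{\bthe}|\hz|^2\Big),\label{id1}
\end{align}
\begin{equation}
\label{id2}
\partial_t\,\Re(\brho\,\hv\hq^*)=-\xi^2\Big(\bp_\rho|\hr|^2+\bk\,\brho|\hq|^2+\Re(\bp_\theta\hz\hr^*+\bmu\,\hv\hq^*)-\brho^2|\hv|^2\Big).
\end{equation}
By Young's inequality, the large parenthesis in \eqref{id2} is at least $\frac12(\bp_\rho|\hr|^2+\bk\,\brho|\hq|^2)-C(|\hv|^2+|\hz|^2)$. Adding a small fixed multiple of \eqref{id2} to \eqref{id1}, we obtain a positive definite quadratic form $\Upsilon$ in $\hY$, with coefficients independent of $\xi$, such that $\partial_t\Upsilon\leq-2c\xi^2\Upsilon$. The claim follows.
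\end{proof}

\subsection{Energy and decay for the inhomogeneous problem}

\begin{lemma}
\label{lemlinear}
Let $Y_0=(r_0,\partial_xr_0,v_0,z_0)\in H^s$ with $(r_0,v_0,z_0)\in L^1$, and let $[N]_T<\infty$. Then \eqref{Ysystem} has exactly one solution $Y\in X_T$ with $Y(0)=Y_0$, and
\[
\|Y\|_{X_T}\leq C\Big(\frac{\|Y_0\|_s}{a}+\frac{\|Y_0\|_{s-1}+\|(r_0,v_0,z_0)\|_{L^1}}{b}+[N]_T\Big).
\]
\end{lemma}
\begin{proof}
The source acts only on $v$ and $z$, so it lies in the subspace $\{\hq=i\xi\hr\}$. Hence Duhamel's formula determines $\hY(\xi,\cdot)$ for almost every $\xi$, and Lemma \ref{lemFourier} gives
\begin{equation}
\label{Duhamel}
|\hY(\xi,t)|\leq Ce^{-c\xi^2t}|\hY_0(\xi)|+C\int_0^t|\xi|e^{-c\xi^2(t-\tau)}|\hN(\xi,\tau)|\,d\tau .
\end{equation}

\emph{Energy.} As functions of $t>0$, $|\xi|e^{-c\xi^2t}$ is bounded in $L^2$ and $\xi^2e^{-c\xi^2t}$ is bounded in $L^1$, uniformly in $\xi$. The Cauchy-Schwarz inequality and Young's convolution inequality therefore yield
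\[
\sup_{0\leq t<T}|\hY(\xi,t)|+\|\xi\hY(\xi,\cdot)\|_{L^2(0,T)}\leq C|\hY_0(\xi)|+C\|\hN(\xi,\cdot)\|_{L^2(0,T)} .
\]
Multiply by $(1+\xi^2)^{s/2}$ and take the $L^2$ norm in $\xi$. This gives $\cE(Y)\leq C\|Y_0\|_s+Ca[N]_T$ and, by dominated convergence, $Y\in C([0,T);H^s)$.

\emph{Decay.} For $j=0,1$ we have
\[
\big\||\xi|^je^{-c\xi^2t}\big\|_{L^2(|\xi|\leq1)}\leq C(1+t)^{-\frac14-\frac j2},\qquad
\sup_{|\xi|\geq1}|\xi|^je^{-c\xi^2t}\leq Ct^{-\frac j2}e^{-ct/2}.
\]
On $|\xi|\leq1$ we also have $|\hN|\leq\|N\|_{L^1}$ and, since $|\hq_0|\leq|\hr_0|$ there, $|\hY_0|\leq C\|(r_0,v_0,z_0)\|_{L^1}$. Applying Minkowski's inequality to \eqref{Duhamel} in each of the two frequency ranges, we find
\[
\begin{aligned}
\|Y(t)\|_{s-1}&\leq C(1+t)^{-1/4}\big(\|Y_0\|_{s-1}+\|(r_0,v_0,z_0)\|_{L^1}\big)\\
&\quad+Cb[N]_T\int_0^t\Big(\frac{1}{(1+t-\tau)^{3/4}(1+\tau)^{1/2}}+\frac{e^{-c(t-\tau)/2}}{(t-\tau)^{1/2}(1+\tau)^{1/4}}\Big)\,d\tau .
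\end{aligned}
\]
The integral is at most $C(1+t)^{-1/4}$: for the first term split it at $\tau=t/2$, and for the second use $1+t\leq(1+\tau)(1+t-\tau)$. This is the required bound on $\cG(Y)$.
\end{proof}

\section{Global decay of small perturbations}
\label{secglobal}

\subsection{Nonlinear estimates}

\begin{lemma}
\label{lembilinear}
Let $A,Y\in X_T$ be matrix valued and vector valued, respectively. Then
\[
[AY]_T+[AY_x]_T\leq C(a+b)\|A\|_{X_T}\|Y\|_{X_T}.
\]
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\cE(A),\cE(Y)\leq a$ and $\cG(A),\cG(Y)\leq b$. Let $N$ be either $AY$ or $AY_x$. As $s-1\geq1$,
\[
\|N\|_{L^1}\leq\|A\|_0\|Y\|_1\leq b^2(1+t)^{-1/2},\qquad
\|N\|_{s-1}\leq C\|A\|_{s-1}\|Y\|_s\leq Cab(1+t)^{-1/4}.
\]
It remains to show that $\|N\|_{L^2(0,T;H^s)}\leq Ca(a+b)$. Since $H^s$ is an algebra, $AY_x$ and $(AY)_x=A_xY+AY_x$ are both bounded by $Ca^2$ in $L^2(0,T;H^s)$. Because $\|f\|_s\leq C(\|f\|_0+\|f_x\|_s)$, we are left with the norm of $AY$ in $L^2_{t,x}:=L^2((0,T)\times\R)$. Now $\|Y(t)\|_0\leq\min\{a,bt^{-1/4}\}$, and splitting the integral at $t=(b/a)^4$ shows that
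\[
\int_0^\infty\min\{a,bt^{-1/4}\}^6\,dt=3a^2b^4 .
\]
By Lemma \ref{lemSob} (a) and the Cauchy-Schwarz inequality,
\[
\|Y\|_{L^4_{t,x}}^4\leq\int_0^T\|Y\|_0^3\,\|Y_x\|_0\,dt\leq(3a^2b^4)^{1/2}\,a=\sqrt3\,a^2b^2 .
\]
The same bound holds for $A$, whence $\|AY\|_{L^2_{t,x}}\leq3^{1/4}ab$.
\end{proof}

\begin{corollary}
\label{corN}
If $Y,Z\in X_T$ and $\cE(Y),\cE(Z)\leq1$, then
\[
[N(Y)-N(Z)]_T\leq C(a+b)\big(\|Y\|_{X_T}+\|Z\|_{X_T}\big)\|Y-Z\|_{X_T}.
\]
\end{corollary}
\begin{proof}
Recall that $P(0)=Q(0)=0$, and apply Lemmas \ref{lemcomp} and \ref{lembilinear} to each term of
\[
N(Y)-N(Z)=(P(Y)-P(Z))Y+P(Z)(Y-Z)+(Q(Y)-Q(Z))Y_x+Q(Z)(Y-Z)_x .\qedhere
\]
\end{proof}

\subsection{Global existence and decay}

\begin{theorem}[global existence and decay]
\label{thmmain}
Assume {\rm(A$_1$)} and {\rm(A$_2$)}, and let $s\geq2$. There are constants $\epsilon_0,C>0$ with the following property. If $U_0-\bU\in(H^{s+1}\times H^s\times H^s)\cap(L^1)^3$ and
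\[
\vertiii{U_0-\bU}_s+\|U_0-\bU\|_{L^1}<\epsilon_0,
\]
then \eqref{NSFK}--\eqref{defKw} has exactly one solution $U=(\rho,u,\theta)$ with $U(0)=U_0$ in the class
\begin{equation}
\label{class}
\begin{aligned}
\rho-\brho&\in C([0,\infty);H^{s+1})\cap C^1([0,\infty);H^{s-1}),\\
u-\bu,\ \theta-\bthe&\in C([0,\infty);H^{s})\cap C^1([0,\infty);H^{s-2}),\\
U_x&\in L^2(0,\infty;H^{s+1}\times H^s\times H^s).
\end{aligned}
\end{equation}
This solution obeys the energy bound
\begin{equation}
\label{energy}
\sup_{t\geq0}\vertiii{U(t)-\bU}_s^2+\int_0^\infty\vertiii{U_x(t)}_s^2\,dt\leq C\vertiii{U_0-\bU}_s^2
\end{equation}
and, for every $t\geq0$, the decay estimate
\begin{equation}
\label{decay}
\vertiii{U(t)-\bU}_{s-1}\leq C(1+t)^{-1/4}\Big(\vertiii{U_0-\bU}_{s-1}+\|U_0-\bU\|_{L^1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $\epsilon_0\leq1$, and choose the parameters
\[
a:=\vertiii{U_0-\bU}_s,\qquad b:=\vertiii{U_0-\bU}_{s-1}+\|U_0-\bU\|_{L^1},
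\]
so that $a,b\leq\epsilon_0$. (If $U_0=\bU$, take $a=b=\epsilon_0$ instead; the fixed point below is then zero.) Define $V_0$ by \eqref{defV} and put $Y_0=\Phi(V_0)$. From \eqref{Lip} and \eqref{Phiquad},
\[
\|Y_0\|_s\leq Ca,\qquad\|Y_0\|_{s-1}\leq Cb,\qquad
\|(r_0,v_0,z_0)\|_{L^1}\leq\|U_0-\bU\|_{L^1}+C\|V_0\|_0^2\leq Cb .
\]

\emph{The contraction.} For $Y\in X_T$, let $\Gamma(Y)\in X_T$ be the solution of the linear system \eqref{Ysystem} with datum $Y_0$ and source $N(Y)$. By Lemma \ref{lemlinear}, $\|\Gamma(0)\|_{X_T}\leq M$, with $M$ independent of $T$, $\epsilon_0$ and the data. We require that $3M\epsilon_0\leq\min\{1,\delta_0\}$. Then every $Y$ with $\|Y\|_{X_T}\leq3M$ satisfies $|Y|\leq\cE(Y)\leq\min\{1,\delta_0\}$. For two such functions, Lemma \ref{lemlinear} with zero datum and Corollary \ref{corN} give
\begin{equation}
\label{contraction}
\|\Gamma(Y)-\Gamma(Z)\|_{X_T}\leq CM\epsilon_0\|Y-Z\|_{X_T}\leq\tfrac12\|Y-Z\|_{X_T},
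\end{equation}
once $\epsilon_0$ is small enough, independently of $T$. In particular, $\Gamma$ maps the closed ball of radius $2M$ of $X_\infty$ into itself, and it has a fixed point $Y$ there.

\emph{Existence and estimates.} Put $V=\Phi^{-1}(Y)$. Its second component is the derivative of its first, so \eqref{defV} defines a function $U$ with $U(0)=U_0$. By Lemma \ref{lemsystem}, $U$ solves \eqref{NSFK}--\eqref{defKw}. Lemma \ref{lemcomp} gives $\|V\|_{X_\infty}\leq C$, that is, $\cE(V)\leq Ca$ and $\cG(V)\leq Cb$. These are \eqref{energy} and \eqref{decay}. Moreover, $N(Y)$ is continuous with values in $H^{s-1}$, so \eqref{Ysystem} shows that $Y_t$ is continuous with values in $H^{s-2}$. By Lemma \ref{lemSob} (b) and \eqref{Lip}, so is $V_t=D(\Phi^{-1})(Y)Y_t$. This proves \eqref{class}.

\emph{Uniqueness.} Let $\widetilde U$ be any solution in the class \eqref{class} with the same datum. Define $\widetilde V$ by \eqref{defV} and put $Z=\Phi(\widetilde V)$. By Lemma \ref{lemcomp}, $Z\in X_T$ for every finite $T$. Suppose that
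\[
t_0:=\sup\{t\geq0\,:\,Z=Y\text{ on }[0,t]\}
\]
is finite. By continuity, $\lim_{T\downarrow t_0}\|Z\|_{X_T}\leq\|Y\|_{X_\infty}\leq2M$, so $\|Z\|_{X_T}\leq3M$ for some $T>t_0$. Lemma \ref{lemsystem} then shows that $Z=\Gamma(Z)$ on $[0,T)$, and \eqref{contraction} forces $Z=Y$ on $[0,T)$, a contradiction. Hence $Z=Y$ for all time, and $\widetilde U=U$.
\end{proof}

\begin{remark}
Theorem \ref{thmmain} contains \cite[Theorem 5.1]{PV23}, with the usual convention that the initial datum is attained in norm. In that statement $s\geq3$, and both the smallness condition and the right hand side of \eqref{decay} carry an additional term $\|\rho_0-\brho\|_1^2$. The conditions $p>0$, $p_\theta>0$ and $\kappa_{\theta\theta}\leq0$ assumed there have not been used. The last of them serves in \cite{PV23} to invert the change of variables, which here needs to be done only near the equilibrium.
\end{remark}

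\end{document}
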